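\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\FH}{Fr\'echet--Hoeffding}
\newcommand{\I}{\mathbb I}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bp}{\mathbf p}
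\newcommand{\bq}{\mathbf q}
\newcommand{\bc}{\mathbf c}
\newcommand{\bU}{\mathbf U}
\newcommand{\bX}{\mathbf X}
\newcommand{\bF}{\mathbf F}
\newcommand{\bsig}{\boldsymbol\sigma}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\lQ}{\underline Q}
\newcommand{\uQ}{\overline Q}
\newcommand{\uC}{\overline C}
\newcommand{\ud}{\mathrm d}
\DeclareMathOperator{\lev}{lev}

\title{Best-possible \FH{} bounds on $d$-copulas\\ with prescribed values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bounds on a $d$-copula whose values are known on a set $\cS\subseteq[0,1]^d$. The improved \FH{} bounds of Lux and Papapantoleon are optimal among quasi-copulas, but not among copulas. We derive a smaller upper bound, valid for every $\cS$. If $\cS$ is a chain, we show in every dimension that the new upper bound and the known lower bound are best-possible, and that each is attained by a single copula along any other given chain. We then characterize, for all $d\ge2$, the compact sets of thresholds in $\R^d$ for which the improved \FH{} bounds are best-possible whatever the marginals and the prescribed values, and we show that their worst-case error is $1-1/d$. For general $\cS$, computing the best-possible bounds includes every $0$--$1$ fractional packing problem, already when $d=2$. Finally, we obtain the exact range of prices of options on the maximum, with arbitrary weights and strikes, given the prices of digital options on the maximum.

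\medskip\noindent
\textbf{Keywords:} improved \FH{} bounds, best-possible bounds, diagonal section, quasi-copulas, model-free option pricing.

\noindent\textbf{AMS classification:} 62H05, 60E15, 91G20.
\end{abstract}

\section{Introduction}

The components of a random vector are often much better understood than the dependence between them. In option markets, for instance, vanilla prices determine the marginal laws, whereas a few multi-asset contracts reveal the joint distribution function only at certain points. One then wants to know which values it can take elsewhere. By Sklar's Theorem, this amounts to minimizing and maximizing $C(\bu)$ over the $d$-copulas $C$ with prescribed values on a set $\cS\subseteq[0,1]^d$.

In dimension two, bounds for this problem go back to \citet{RR} and \citet{Nelsen}. \citet{Tankov} treated compact sets $\cS$ and gave conditions under which the bounds are copulas, and these were weakened by \citet{BJV} and \citet{BLMZ}. \citet[Theorem~3.1]{LP} extended the bounds to all dimensions. Their \emph{improved \FH{} bounds} are the smallest and the largest quasi-copula with the prescribed values, which leaves open how close copulas can come to them. \citet{BKLP} proved a duality theorem for the problem and showed that the upper bound is pointwise sharp once the marginal constraints are relaxed. They also gave an example, due to Eckstein, where it is not pointwise sharp for copulas.

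The exact answer is known in some special cases. One prescribed point in any dimension is covered by \citet{KKOSS}, and two points in the plane by \citet{MSS}. For bivariate copulas with a given diagonal section, the exact upper bound was found by \citet{KMS}, and \citet{OSZ} extended their formula to strictly increasing curves. In higher dimensions, the existence of a copula with given values on an increasing track is due to \citet{CT}, following \citet{GQRS}; a short proof was recently given by \citet{Ansari}. To our knowledge, the exact bounds on these copulas have not been determined for $d\ge3$, even for the diagonal.

In Section~\ref{sec:main} we derive an upper bound that lies below the improved \FH{} bound for every $\cS$. Our main result solves the problem when $\cS$ is a chain, that is, a totally ordered set, in every dimension. The new upper bound is then best-possible, and so is the lower bound of Lux and Papapantoleon, although the latter is typically not a copula. Moreover, each of them is attained by one copula at all points of any second chain.

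Sections~\ref{sec:class} and~\ref{sec:LP} deal with arbitrary prescriptions. We determine the compact sets of thresholds in $\R^d$ for which the improved \FH{} bounds are best-possible for all marginals and all prescribed values. For $d\ge3$ these are the chains in the case of the lower bound, and the single points in the case of the upper bound. We also find the worst-case error of these bounds. We do not give a formula for the best-possible bounds for every $\cS$. We show instead that such a formula would solve every $0$--$1$ fractional packing problem, even if $d=2$.

Finally, in Section~\ref{sec:fin} we turn to model-free option pricing. The price bounds of \citet[Section~6]{LP} were shown there to be sharp when the traded options and the option to be priced are supported on the same track. We obtain sharp bounds when the two tracks are unrelated.

\section{Notation and preliminary results}\label{sec:prelim}

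This section fixes the notation and provides two combinatorial tools. Throughout, $d\ge2$, $\I=[0,1]$ and $[N]=\{1,\dots,N\}$. The relation $\le$ and the operations $\wedge,\vee$ act on vectors componentwise, and $|\bx|=\sum_i|x_i|$. A \emph{chain} is a set of vectors any two of which are comparable. A \emph{sublattice} is a set closed under $\wedge$ and $\vee$.

A \emph{copula} is the distribution function of a random vector $\bU$ with uniform marginals on $\I$. A \emph{quasi-copula} is a function $Q\colon\I^d\to\I$ that has the boundary values of a copula, is increasing in each argument, and satisfies $|Q(\bu)-Q(\bv)|\le|\bu-\bv|$. Every copula is a quasi-copula, and every quasi-copula lies between $W_d(\bu)=(|\bu|-d+1)^+$ and $M_d(\bu)=\min_iu_i$. The set $\cC^d$ of copulas is convex, and compact under uniform convergence.

For $\cS\subseteq\I^d$ and a quasi-copula $Q^*$, we write $\cS_0=\cS\cup\{\zero,\one\}$ and
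\[
\cC^{\cS,Q^*}=\{C\in\cC^d\colon C=Q^*\text{ on }\cS\}.
\]
The improved \FH{} bounds are
\begin{equation}\label{eq:FH}
\begin{split}
\lQ^{\cS,Q^*}(\bu)&=\sup_{\bx\in\cS_0}\Big\{Q^*(\bx)-\sum_{i=1}^d(x_i-u_i)^+\Big\},\\
\uQ^{\cS,Q^*}(\bu)&=M_d(\bu)\wedge\inf_{\bx\in\cS_0}\Big\{Q^*(\bx)+\sum_{i=1}^d(u_i-x_i)^+\Big\}.
\end{split}
\end{equation}
In the first line, $\zero$ and $\one$ together contribute $W_d(\bu)$. By \citet[Theorem~3.1]{LP}, for compact $\cS$ these are the smallest and the largest quasi-copula that agree with $Q^*$ on $\cS$. Applying this to single points shows that they bound $\cC^{\cS,Q^*}$ for every $\cS$. A bound is \emph{best-possible} if at each $\bu$ it is attained by some element of $\cC^{\cS,Q^*}$.

Our extremal copulas are built from permutations. An \emph{array} of size $N$ is a $d$-tuple $(\sigma_1,\dots,\sigma_d)$ of permutations of $[N]$. Its $k$-th \emph{row} is $\bsig(k)=(\sigma_1(k),\dots,\sigma_d(k))$. Spreading mass $1/N$ uniformly over each cube $\prod_i\big(\frac{\sigma_i(k)-1}N,\frac{\sigma_i(k)}N\big]$ gives a copula $C$ with
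\begin{equation}\label{eq:array}
N\,C(\bz/N)=\#\{k\colon\bsig(k)\le\bz\},\qquad \bz\in\{0,\dots,N\}^d .
\end{equation}
An \emph{item} is a pair $(i,a)\in[d]\times[N]$, which stands for the entry $a$ in column $i$. The first lemma is a consequence of the marriage theorem of \citet{Hall}.

\begin{lemma}\label{lem:hall}
For $k\in[N]$, let $\bw(k)\in\{0,\dots,N\}^d$ and let $P_k$ be a set of items such that $a\le w_i(k)$ for all $(i,a)\in P_k$. Assume that the sets $P_k$ are pairwise disjoint and that
\begin{equation}\label{eq:hall}
\#\{k\colon w_i(k)\le a\}\le a\qquad\text{for all }i\in[d],\ 0\le a\le N .
\end{equation}
Then there is an array with $\bsig(k)\le\bw(k)$ for all $k$, and $\sigma_i(k)\ge a$ for all $(i,a)\in P_k$.
\end{lemma}

\begin{proof}
Fix $i$. Let $\ell_k$ be the largest $a$ with $(i,a)\in P_k$, and put $\ell_k=1$ if there is none. We need distinct representatives of the integer intervals $J_k=[\ell_k,w_i(k)]$, which are non-empty by our assumptions. Any union of them splits into maximal intervals. Hence Hall's condition holds as soon as each interval $[\alpha,\beta]\subseteq[N]$ contains at most $\beta-\alpha+1$ of the $J_k$. For $\alpha=1$ this is \eqref{eq:hall}. For $\alpha>1$ it holds because the $J_k$ in question have distinct left endpoints.
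\end{proof}

The second lemma is the familiar augmentation property of nested matroids; compare \citet{Gale} and \citet{Edmonds}.

\begin{lemma}\label{lem:caps}
Let $E$ be a finite set, $\lev\colon E\to[m]$ a map, and $c_0,\dots,c_m$ non-negative integers with $c_m=0$. Call $A\subseteq E$ admissible if $\#\{e\in A\colon\lev(e)>j\}\le c_j$ for $j=0,\dots,m$. Then each admissible set is contained in an admissible set of cardinality at least
\[
\min_{0\le j\le m}\big(\#\{e\in E\colon\lev(e)\le j\}+c_j\big).
\]
\end{lemma}

\begin{proof}
Enlarge the given set to a maximal admissible set $A$. Let $j$ be the smallest index whose constraint holds with equality; it exists since $c_m=0$. Adding an element of level at most $j$ affects only constraints of index less than $j$, and these are strict. Thus $A$ already contains all such elements, and it has exactly $c_j$ others.
\end{proof}

\section{Best-possible bounds under partial information on the dependence structure}\label{sec:main}

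In this section we sharpen the upper bound in \eqref{eq:FH} and solve the problem for chains. Each term in \eqref{eq:FH} uses one prescribed value, whereas the new bound accumulates information along increasing sequences in $\cS$. For the bivariate diagonal, the idea of doing so by means of a variation is due to \citet{KMS}.

Let $\bu\in\I^d$. For $\by\le\bz$ in $\cS_0$, set
\[
D_\bu(\by,\bz)=Q^*(\bz)-Q^*(\by)-|\bz\wedge\bu|+|\by\wedge\bu| .
\]
For $\bx\in\cS_0$, define
\[
V_\bu(\bx)=\sup\Big\{\sum_{l=1}^mD_\bu(\bx^{l-1},\bx^l)^+\colon\ \zero=\bx^0\le\dots\le\bx^m=\bx,\ \ \bx^l\in\cS_0,\ m\ge1\Big\}.
\]
If $\cS$ is a chain, this is the positive variation of $\by\mapsto Q^*(\by)-|\by\wedge\bu|$ along $\cS_0$ up to $\bx$.

\begin{theorem}\label{thm:main}
Let $\cS\subseteq\I^d$, let $Q^*$ be a $d$-quasi-copula, and define
\begin{equation}\label{eq:new}
\uC^{\cS,Q^*}(\bu)=\inf_{\bx\in\cS_0}\big\{M_d(\bu\vee\bx)-V_\bu(\bx)\big\},\qquad\bu\in\I^d.
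\end{equation}
\begin{enumerate}
\item[(i)] Every $C\in\cC^{\cS,Q^*}$ satisfies $\lQ^{\cS,Q^*}\le C\le\uC^{\cS,Q^*}\le\uQ^{\cS,Q^*}$.
\item[(ii)] If $\cS$ is a chain, then for every chain $\cT\subseteq\I^d$ there are $C_-,C_+\in\cC^{\cS,Q^*}$ such that
\[
C_-=\lQ^{\cS,Q^*}\quad\text{and}\quad C_+=\uC^{\cS,Q^*}\qquad\text{on }\cT .
\]
In particular, $\{C(\bu)\colon C\in\cC^{\cS,Q^*}\}=\big[\lQ^{\cS,Q^*}(\bu),\uC^{\cS,Q^*}(\bu)\big]$ for all $\bu\in\I^d$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (i), where the first inequality is already known. Let $\bU$ have distribution function $C$ and let $\by\le\bz$ in $\cS_0$. The event $\{\bU\le\bz,\ \bU\not\le\by\}$ has probability $Q^*(\bz)-Q^*(\by)$. If it occurs and also $\bU\le\bu$, then $y_i<U_i\le z_i\wedge u_i$ for some $i$. This has probability at most $\sum_i(z_i\wedge u_i-y_i)^+=|\bz\wedge\bu|-|\by\wedge\bu|$. Therefore
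\[
\PP(\bU\le\bz,\ \bU\not\le\by,\ \bU\not\le\bu)\ge D_\bu(\by,\bz)^+ .
\]
Along an increasing sequence these events are disjoint, so $\PP(\bU\le\bx,\ \bU\not\le\bu)\ge V_\bu(\bx)$. Hence
\[
C(\bu)+V_\bu(\bx)\le C(\bu\vee\bx)\le M_d(\bu\vee\bx),
\]
which is the second inequality. For the third, the term $\bx=\zero$ in \eqref{eq:new} is $M_d(\bu)$. For any $\by\in\cS_0$, the term $\bx=\one$ is at most
\begin{equation}\label{eq:FHterm}
1-D_\bu(\by,\one)=Q^*(\by)+|\bu|-|\by\wedge\bu|=Q^*(\by)+\sum_i(u_i-y_i)^+ .
\end{equation}

We turn to (ii). Its last assertion follows from the first by convexity. In view of (i), it suffices to find $C_-,C_+\in\cC^{\cS,Q^*}$ with $C_-\le\lQ^{\cS,Q^*}$ and $C_+\ge\uC^{\cS,Q^*}$ on $\cT$.

\medskip\noindent\emph{Step 1: reduction to arrays.}
If $\cS'\subseteq\cS$, then $\lQ^{\cS',Q^*}\le\lQ^{\cS,Q^*}$ and $\uC^{\cS',Q^*}\ge\uC^{\cS,Q^*}$. Hence the claim for finite chains implies that any finitely many of the conditions imposed on $C_-$, or on $C_+$, can be met. These conditions are closed and $\cC^d$ is compact, so we may assume that $\cS$ and $\cT$ are finite.

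List $\cS_0$ and $\cT\cup\{\zero,\one\}$ increasingly and put $\theta_j=Q^*(\bx^j)$. With $N=1$ we then have, for $j\in[m]$,
\begin{equation}\label{eq:data}
\begin{gathered}
\zero=\bx^0\le\dots\le\bx^m=N\one,\qquad \zero=\bu^0\le\dots\le\bu^n=N\one,\\
\theta_0=0,\qquad\theta_m=N,\qquad\theta_j\le M_d(\bx^j),\qquad0\le\theta_j-\theta_{j-1}\le|\bx^j|-|\bx^{j-1}| .
\end{gathered}
\end{equation}
Since $D_\bu$ is additive, the supremum defining $V_\bu$ is attained by the finest sequence. The two bounds therefore equal
\begin{equation}\label{eq:finite}
\begin{split}
\underline\beta(\bu)&=\max_{0\le j\le m}\Big\{\theta_j-\sum_i(x_i^j-u_i)^+\Big\},\\
\overline\beta(\bu)&=\min_{0\le j\le m}\Big\{M_d(\bu\vee\bx^j)-\theta_j+\sum_{l=1}^j\min\big(\theta_l-\theta_{l-1},\,|\bx^l\wedge\bu|-|\bx^{l-1}\wedge\bu|\big)\Big\}.
\end{split}
\end{equation}
From now on we use only \eqref{eq:data}. These conditions define a rational polytope, whose rational points are dense in it, and \eqref{eq:finite} is continuous in the data. By compactness of $\cC^d$ and the Lipschitz property, we may assume that the data are rational. After multiplying by a common denominator $N$, they are integers satisfying \eqref{eq:data}. By \eqref{eq:array} and the homogeneity of \eqref{eq:finite}, it remains to construct two arrays of size $N$. Both must satisfy
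\begin{equation}\label{eq:goal}
\#\{k\colon\bsig(k)\le\bx^j\}=\theta_j,\qquad j=0,\dots,m .
\end{equation}
For every $s$, the first must have at most $\underline\beta(\bu^s)$ rows $\le\bu^s$, and the second at least $\overline\beta(\bu^s)$.

Give row $k$ the level $j$ for which $\theta_{j-1}<k\le\theta_j$. Give the item $(i,a)$ the level $j$ for which $x_i^{j-1}<a\le x_i^j$. By \eqref{eq:data}, each level has at least as many items as rows. We shall apply Lemma~\ref{lem:hall} with $\bw(k)\le\bx^{\lev(k)}$ and with $P_k$ containing an item of level $\lev(k)$. Then $\bsig(k)\le\bx^j$ if and only if $\lev(k)\le j$, so \eqref{eq:goal} holds.

\medskip\noindent\emph{Step 2: the lower bound.}
Let $E_s$ be the set of items $(i,a)$ with $a>u_i^s$, so that $\emptyset=E_n\subseteq\dots\subseteq E_0$. It contains $\sum_i(x_i^j-u_i^s)^+$ items of level at most $j$. Apply Lemma~\ref{lem:caps} successively to $E_{n-1},\dots,E_0$, with $c_j=N-\theta_j$. This yields admissible sets $\emptyset=A_n\subseteq\dots\subseteq A_0$ with
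\[
A_s\subseteq E_s\qquad\text{and}\qquad\#A_s\ge N-\underline\beta(\bu^s).
\]
As $\underline\beta(\zero)=0$ and $c_0=N$, the set $A_0$ has exactly $N$ items. By admissibility, at least $\theta_j$ of them have level at most $j$. Listing them by level thus gives a bijection $e\colon[N]\to A_0$ with $\lev(e(k))\le\lev(k)$. Call row $k$ \emph{matched} if equality holds, and choose among all such bijections one with the most matched rows.

Suppose that a row $k$ of level $j$ is unmatched. Then every item of level $j$ in $A_0$ is assigned to a row of level $j$. Indeed, if one were assigned to a row $k'$ of higher level, then exchanging $e(k)$ and $e(k')$ would be allowed and would increase the number of matched rows. Consequently, level $j$ has at least as many items outside $A_0$ as it has unmatched rows. We may therefore give the unmatched rows distinct items $e'(k)\notin A_0$ of their own level.

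Put $P_k=\{e(k)\}$ for matched rows, $P_k=\{e(k),e'(k)\}$ for the others, and $\bw(k)=\bx^{\lev(k)}$. Condition \eqref{eq:hall} holds because $w_i(k)\ge\theta_{\lev(k)}\ge k$. In the array given by Lemma~\ref{lem:hall}, we have $\bsig(k)\not\le\bu^s$ whenever $e(k)\in A_s$. Hence at most $\underline\beta(\bu^s)$ rows are $\le\bu^s$.

\medskip\noindent\emph{Step 3: the upper bound.}
The \emph{rank} of an item $(i,a)$ is the smallest $s$ with $a\le u_i^s$. At each level, give the rows distinct items $e(k)$ of that level, using those of smallest rank. Let $R_s$ be the set of rows whose item has rank at most $s$. Then $R_0\subseteq\dots\subseteq R_n$, and the number of rows of level $l$ in $R_s$ is
\[
\min\big(\theta_l-\theta_{l-1},\,|\bx^l\wedge\bu^s|-|\bx^{l-1}\wedge\bu^s|\big).
\]
The integers $c_j^s=M_d(\bu^s\vee\bx^j)-\theta_j$ are non-negative, increase with $s$, and vanish for $j=m$. A subset of $R_{s-1}$ that is admissible for $(c_j^{s-1})_j$ is therefore an admissible subset of $R_s$ for $(c_j^s)_j$. Repeated use of Lemma~\ref{lem:caps} gives $\emptyset=A_0\subseteq\dots\subseteq A_n$ with
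\[
A_s\subseteq R_s,\qquad\#A_s\ge\overline\beta(\bu^s),\qquad\#\{k\in A_s\colon\lev(k)>j\}\le c_j^s .
\]
Since $\overline\beta(N\one)=N$, every row belongs to $A_n$. Let $s(k)$ be the first $s$ with $k\in A_s$, and put
\[
P_k=\{e(k)\},\qquad\bw(k)=\bx^{\lev(k)}\wedge\bu^{s(k)} .
\]
If $e(k)=(i,a)$, then $a\le w_i(k)$ because $k\in R_{s(k)}$. To check \eqref{eq:hall}, fix $i$ and $a$, and let $j$ and $s$ be the largest indices with $x_i^j\le a$ and $u_i^s\le a$. Then $w_i(k)\le a$ if and only if $\lev(k)\le j$ or $k\in A_s$. The number of such rows is at most
\[
\theta_j+c_j^s=M_d(\bu^s\vee\bx^j)\le u_i^s\vee x_i^j\le a .
\]
In the array given by Lemma~\ref{lem:hall}, every row in $A_s$ is $\le\bu^s$, and there are at least $\overline\beta(\bu^s)$ of them.
\end{proof}

For the diagonal, the upper bound takes the following form.

\begin{corollary}\label{cor:diag}
Let $\delta(t)=Q^*(t,\dots,t)$ and $n_\bu(s)=\#\{i\colon u_i>s\}$. As $C$ ranges over the $d$-copulas with diagonal section $\delta$, the values $C(\bu)$ fill the interval with endpoints
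\[
\max_{t\in\I}\Big\{\delta(t)-\sum_{i=1}^d(t-u_i)^+\Big\}
\quad\text{and}\quad
\min_{t\in\I}\Big\{t\vee M_d(\bu)-\int_0^t\big(\delta'(s)-n_\bu(s)\big)^+\,\ud s\Big\}.
\]
\end{corollary}

\begin{proof}
The function $t\mapsto\delta(t)-\sum_i(t\wedge u_i)$ is Lipschitz, with derivative $\delta'-n_\bu$ almost everywhere. Its positive variation is the integral of $(\delta'-n_\bu)^+$.
\end{proof}

\begin{remark}
Let $d=2$ and $u_1\le u_2$. Since $\delta'\le2$ and $\delta(t)\le t$, the minimum is attained at $t=u_1$ or at $t=1$. It equals $\min\{u_1,\ \delta(u_2)-\int_{u_1}^{u_2}(\delta'-1)^+\}$, which is the formula of \citet{KMS}. For $d\ge3$ other values of $t$ are needed, as the next example shows.
\end{remark}

\begin{example}\label{ex:two}
Let $Q^*$ be the $3$-copula of the array with rows $(3,1,1)$, $(1,3,2)$, $(2,2,3)$, $(4,4,4)$, $(5,5,5)$, $(6,6,6)$. Let $\cS=\{\frac13\one,\frac12\one\}$, so that the prescribed values are $0$ and $\frac12$. At $\bu=(\frac13,\frac13,1)$, the improved \FH{} bounds are $\frac16$ and $\frac13$. However, $D_\bu(\frac13\one,\frac12\one)=\frac13$, so the term $\bx=\frac12\one$ in \eqref{eq:new} equals $\frac16$. The prescription thus determines $C(\bu)=\frac16$.
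\end{example}

\section{Are the improved \FH{} bounds best-possible?}\label{sec:class}

The known route to optimality of the bounds \eqref{eq:FH} in the plane is to show that they are copulas. \citet[Section~4]{LP} showed that this fails for $d\ge3$ under certain inequalities on the prescribed values. For the lower bound, no such inequalities are needed if $\cS$ avoids the upper faces of the cube.

\begin{proposition}\label{prop:never}
Let $d\ge3$ and let $\cS\subset[0,1)^d$ be compact. Then $\lQ^{\cS,Q^*}$ is not a copula, for any quasi-copula $Q^*$.
\end{proposition}

\begin{proof}
Choose $\eta\in(0,\frac12)$ with $\cS\subseteq[0,1-2\eta]^d$. Let $\ell(t)$ be the supremum of $0$ and of the numbers $Q^*(\bx)-(x_2-t)^+$, $\bx\in\cS$, and put $\psi(t)=t-\ell(t)$. For $a,b\in[0,\eta]$,
\[
\lQ^{\cS,Q^*}(1-a,t,1-b,1,\dots,1)=\ell(t)+(\psi(t)-a-b)^+ .
\]
The function $\psi$ is continuous, with $\psi(0)=0$ and $\psi(1)\ge2\eta$. Pick $t_0<t_1$ with $\psi(t_0)=\eta$ and $\psi(t_1)=2\eta$. Then the box $[1-\eta,1]\times[t_0,t_1]\times[1-\eta,1]\times\I^{d-3}$ has volume $-\eta$.
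\end{proof}

Nevertheless, this bound is best-possible on chains by Theorem~\ref{thm:main}. We now ask which other sets have this property. In applications the thresholds are fixed in $\R^d$, while their position in $\I^d$ depends on the marginals. This suggests the following notion.

\begin{definition}
For distribution functions $F_1,\dots,F_d$, write $\bF(\bx)=(F_1(x_1),\dots,F_d(x_d))$. A non-empty compact set $\cK\subset\R^d$ is \emph{lower-exact} if $\lQ^{\bF(\cK),C^*}$ is best-possible for all continuous $F_1,\dots,F_d$ and all copulas $C^*$. It is \emph{upper-exact} if the same holds for $\uQ^{\bF(\cK),C^*}$.
\end{definition}

\begin{theorem}\label{thm:class}
Let $\cK\subset\R^d$ be non-empty and compact.
\begin{enumerate}
\item[(i)] Let $d\ge3$. Then $\cK$ is lower-exact if and only if it is a chain, and upper-exact if and only if it is a single point.
\item[(ii)] Let $d=2$. Then $\cK$ is lower-exact if and only if it is a sublattice or has two points. It is upper-exact if and only if $\{(x_1,-x_2)\colon\bx\in\cK\}$ is a sublattice or has two points.
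\end{enumerate}
\end{theorem}

\begin{proof}
Write $\cS=\bF(\cK)$. The map $\bF$ preserves $\wedge$ and $\vee$, so it sends chains to chains and sublattices to sublattices.

For $d=2$ we also use the reflection that sends $Q$ to $u_1-Q(u_1,1-u_2)$. It reverses the order and preserves both quasi-copulas and copulas, so it exchanges the two bounds. Thus reflecting $\cK$ in an axis exchanges lower- and upper-exactness, and $-\cK$ is lower-exact whenever $\cK$ is. In particular, the two statements in (ii) are equivalent.

\medskip\noindent\emph{Sufficiency.}
Chains are lower-exact by Theorem~\ref{thm:main}. For the next two cases, let $\cS_0$ be a finite chain as in \eqref{eq:data}, with $\theta_j=C^*(\bx^j)$, and put $D_l=D_\bu(\bx^{l-1},\bx^l)$. We have to show that each term $M_d(\bu\vee\bx^j)-\sum_{l\le j}D_l^+$ is at least $\uQ^{\cS,C^*}(\bu)$. Suppose first that $D_1>0$. Then $|\bx^1\wedge\bu|<\theta_1\le M_d(\bx^1)$, which forces $\bu\le\bx^1$. All $D_l$ are then non-negative, and the term with $j\ge1$ equals $M_d(\bx^j)-\theta_j+|\bu|\ge M_d(\bu)$. So we may assume $D_1\le0$.
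\begin{itemize}
\item Let $\cS$ be a single point, so that $m=2$. The terms with $j\le1$ are at least $M_d(\bu)$. The term with $j=2$ is either $1$ or of the form \eqref{eq:FHterm}. Hence single points are upper-exact.

\item Let $d=2$ and let $\cS$ consist of two comparable points, so that $m=3$. The indices with $D_l>0$ are consecutive, so $\sum_{l\le j}D_l^+=D_\bu(\by,\bz)$ for some $\by\le\bz\le\bx^j$ in $\cS_0$. Say $M_2(\bu\vee\bz)=u_1\vee z_1$. The $j$-th term is then at least
\[
u_1+z_1+(z_2\wedge u_2)-C^*(\bz)+C^*(\by)-|\by\wedge\bu| .
\]
If $u_2\le z_2$, this is at least \eqref{eq:FHterm}, since $C^*(\bz)\le z_1$. If $u_2>z_2$, it is at least $u_1$, since $C^*(\bz)-C^*(\by)\le|\bz|-|\by|$. Hence comparable pairs in the plane are both lower- and upper-exact. By reflection, so are all pairs.
\end{itemize}
Finally, let $d=2$ and let $\cS$, hence $\cS_0$, be a sublattice. The function $(\bx,\bu)\mapsto C^*(\bx)-\sum_i(x_i-u_i)^+$ is supermodular on $\cS_0\times\I^2$. Let $\bx$ and $\by$ be maximizers in \eqref{eq:FH} for $\bu$ and $\bv$. Testing $\bx\wedge\by$ at $\bu\wedge\bv$ and $\bx\vee\by$ at $\bu\vee\bv$ shows that $\lQ^{\cS,C^*}$ is supermodular. It is therefore a copula, and it belongs to $\cC^{\cS,C^*}$.

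\medskip\noindent\emph{Necessity for $d\ge3$.}
Let $Z$ be uniform on $\I$. In both cases below we take $F_i=1$ on the $i$-th projection of $\cK$ for $i\ge4$, and suppress these coordinates.

Suppose that $\bp,\bq\in\cK$ are incomparable, say $p_2<q_2$ and $q_3<p_3$. Let $F_1=\frac12$ on the first projection of $\cK$, and let $F_2(p_2)=F_3(q_3)=\frac12$ and $F_2(q_2)=F_3(p_3)=1$. Let $C^*$ be the copula of $(1-Z,Z,\dots,Z)$ and $\bu=(1,\frac12,\frac12)$. On $\cS$ we have $C^*(\bx)=(x_2\wedge x_3-\frac12)^+$, whence $\lQ^{\cS,C^*}(\bu)=0$. On the other hand, each $C\in\cC^{\cS,C^*}$ vanishes at $(\frac12,\frac12,1)$ and $(\frac12,1,\frac12)$. Under $C$, the events $\{U_2\le\frac12\}$ and $\{U_3\le\frac12\}$ therefore both coincide almost surely with $\{U_1>\frac12\}$. Thus $C(\bu)=\frac12$, and $\cK$ is not lower-exact.

Suppose that $\bp,\bq\in\cK$ are distinct, say $p_3<q_3$. Let $F_1$ and $F_2$ equal $\frac12$ on the respective projections of $\cK$, and let $F_3(p_3)=\frac12$ and $F_3(q_3)=1$. Let $C^*$ be the copula of $(1-Z,1-Z,Z,\dots,Z)$ and $\bu=(\frac12,1,\frac12)$. Since $u_2-x_2=\frac12$ on $\cS$, we have $\uQ^{\cS,C^*}(\bu)=\frac12$. For $C\in\cC^{\cS,C^*}$, the value $C(\frac12,\frac12,1)=\frac12$ forces $\{U_1\le\frac12\}=\{U_2\le\frac12\}$ almost surely. Thus $C(\bu)=C(\frac12,\frac12,\frac12)=0$, and $\cK$ is not upper-exact.

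\medskip\noindent\emph{Necessity for $d=2$.}
Let $\cK$ be lower-exact, and write $\ll$ for strict inequality in both coordinates. We claim that for incomparable $\bp,\bq\in\cK$,
\begin{equation}\label{eq:claim}
\text{if some $\bv\in\cK$ has $\bp\wedge\bq\ll\bv$ or $\bv\ll\bp\vee\bq$, then $\bp\wedge\bq\in\cK$ and $\bp\vee\bq\in\cK$.}
\end{equation}
Suppose that $\bz=\bp\wedge\bq\ll\bv$ but $\bz\notin\cK$. Choose $\eta>0$ smaller than $|p_1-q_1|$, $|p_2-q_2|$, $v_1-z_1$ and $v_2-z_2$, and such that $\cK$ misses $\bz+(-\eta,\eta)^2$. Let $F_i$ spread mass $\frac23$ uniformly over $(z_i-\eta,z_i+\eta)$ and put the rest to the right of the $i$-th projection of $\cK$. Then $\cS$ lies on the boundary of $[0,\frac23]^2$ and contains $(\frac13,\frac23)$, $(\frac23,\frac13)$ and $(\frac23,\frac23)$.

Let $C^*$ be the copula of the array with rows $(1,1)$, $(2,3)$, $(3,2)$, and let $\bu=(\frac13,\frac13)$. We have $C^*\le\frac13$ on $\cS$, and each point of $\cS$ has a coordinate equal to $0$ or $\frac23$. Hence $\lQ^{\cS,C^*}(\bu)=0$. But every $C\in\cC^{\cS,C^*}$ satisfies
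\[
C(\bu)\ge C(\tfrac13,\tfrac23)+C(\tfrac23,\tfrac13)-C(\tfrac23,\tfrac23)=\tfrac13,
\]
a contradiction. Thus $\bp\wedge\bq\ll\bv$ implies $\bp\wedge\bq\in\cK$. Passing to $-\cK$, we see that $\bv\ll\bp\vee\bq$ implies $\bp\vee\bq\in\cK$. Since $\bp\wedge\bq\ll\bp\vee\bq$, either conclusion now yields the other, and \eqref{eq:claim} follows.

Assume that $\cK$ is not a sublattice. Take $\bp,\bq\in\cK$ with $p_1<q_1$ and $p_2>q_2$ whose meet or join is missing, and suppose that $\cK$ has a third point $\bv$. By \eqref{eq:claim}, either $v_1\le p_1$ and $v_2\ge p_2$, or $v_1\ge q_1$ and $v_2\le q_2$. By symmetry, assume the former. Then $\bv$ and $\bq$ are incomparable. As $\bv\ne\bp$, we have $\bv\wedge\bq\ll\bp$ or $\bp\ll\bv\vee\bq$, so $\bv\vee\bq\in\cK$ by \eqref{eq:claim}. But $\bp\wedge\bq\ll\bv\vee\bq$, and \eqref{eq:claim} contradicts the choice of $\bp,\bq$. Hence $\cK$ has two points.
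\end{proof}

\begin{remark}
Among the sufficient conditions, only chains in dimension $d\ge3$ are essentially new. One and two points are treated by \citet{KKOSS} and \citet{MSS}. The argument for sublattices is that of \citet{Topkis}, and the condition is close to those of \citet{Tankov}, \citet{BJV} and \citet{BLMZ}. The first example for $d\ge3$ rests on the classical incompatibility of three bivariate margins; compare \citet{DDFU}.
\end{remark}

\begin{remark}
Theorem~\ref{thm:class} remains true if only strictly increasing continuous marginals are allowed. Indeed, replace $F_i$ by $(1-\varepsilon)F_i+\varepsilon\Phi$, where $\Phi$ is the normal distribution function. As $\varepsilon\to0$ the bounds converge, and any limit point of copulas attaining them at $\bu$ lies in $\cC^{\bF(\cK),C^*}$ and attains the limit. The theorem thus classifies compact subsets of $(0,1)^d$ up to increasing changes of coordinates. It does not classify sets that meet the upper faces of $\I^d$, whereas Theorem~\ref{thm:main} allows such sets.
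\end{remark}

The next result shows that, in the worst case, the improved bounds are as far from the truth as the classical ones.

\begin{proposition}\label{prop:gap}
Let $d\ge2$. The supremum over compact $\cS\subseteq\I^d$, copulas $C^*$ and points $\bu$ of each of the differences
\[
\min_{C\in\cC^{\cS,C^*}}C(\bu)-\lQ^{\cS,C^*}(\bu)\qquad\text{and}\qquad\uQ^{\cS,C^*}(\bu)-\max_{C\in\cC^{\cS,C^*}}C(\bu)
\]
equals $1-1/d$.
\end{proposition}

\begin{proof}
Put $a=1-1/d$. With $t=M_d(\bu)$, both differences are at most $M_d(\bu)-W_d(\bu)\le\min\{t,(d-1)(1-t)\}\le a$.

For the converse, let $\bu=a\one$, let $\varepsilon\in(0,a)$, and let $Z$ be uniform on $\I$. We use sets $\cS$ that contain $[\zero,\bz]$ whenever they contain $\bz$. If $B$ is a finite union of such boxes, then by inclusion--exclusion all elements of $\cC^{\cS,C^*}$ give the same mass to $B$, and the same mass to $B\cap[\zero,\bu]$.

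For the lower bound, let $C^*$ be the law of a vector that equals $a(Z,1-Z,Z,\dots,Z)$ with probability $a$ and $(a+(1-a)Z)\one$ otherwise. Let $\cS=\{\bx\in[0,a]^d\colon x_1+x_2\le a+\varepsilon\}$. Then $C^*\le\varepsilon$ on $\cS$ and $W_d(\bu)=0$, so $\lQ^{\cS,C^*}(\bu)\le\varepsilon$. By compactness, the first of the two segments carrying $C^*$ is covered by a set $B$ as above. Hence $C(\bu)\ge a$ for all $C\in\cC^{\cS,C^*}$.

For the upper bound, the case $d=2$ follows by reflection. If $d\ge3$, choose one coordinate uniformly at random and set it equal to $a+(1-a)Z$. Set one of the others equal to $a(1-Z)$ and the rest equal to $aZ$. This defines a copula $C^*$ with $C^*(\bu)=0$, on whose support $\sum_i(a-x_i)^+\ge a$. Let $\cS=\{\bx\in\I^d\colon\sum_i(a-x_i)^+\ge a-\varepsilon\}$. Then $\uQ^{\cS,C^*}(\bu)\ge a-\varepsilon$. The support of $C^*$ is covered by a set $B$ as above, so $C(\bu)=0$ for all $C\in\cC^{\cS,C^*}$.
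\end{proof}

\section{General prescriptions and linear programming}\label{sec:LP}

One would like to have a formula such as \eqref{eq:new} that is best-possible for every $\cS$. For finite $\cS$, the problem is a linear program in the masses of the cells of a grid. The aim of this section is to show that, conversely, it contains a large class of linear programs. For $d=3$ a statement of this kind can be deduced from the universality of three-way transportation polytopes, due to \citet{DO}. We give a direct construction that works in the plane.

\begin{theorem}\label{thm:LP}
Let $A=(a_{jk})$ be an $n\times m$ matrix with entries in $\{0,1\}$ and no zero column, and let $\bc\in\R_+^n$. The proof constructs explicitly from $A$ and $\bc$ a set $\cS\subset(0,1)^2$ of $2n(m+n+1)+3$ points, a copula $C^*$, a point $\bu$ and a number $\kappa>0$ such that
\[
\max_{C\in\cC^{\cS,C^*}}C(\bu)=C^*(\bu)+\kappa\max\big\{|\bz|\colon\bz\in\R_+^m,\ A\bz\le\bc\big\}.
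\]
\end{theorem}

\begin{proof}
Put $r=m+n$. Append the $n\times n$ identity matrix to $A$, and set $a_{j0}=0$. For $j\in[n]$ and $0\le k\le r$, choose pairwise distinct numbers $t_{jk}$, with $t_{jk}\in(k,k+\frac12)$ if $a_{jk}=1$ and $t_{jk}\in(k-\frac12,k)$ otherwise. Choose also pairwise distinct numbers $h_{jk}$, with $h_{j0}<-1$ and, for $k\ge1$, with $h_{jk}>1$ if $a_{jk}=1$ and $h_{jk}\in(-1,0)$ otherwise. Consider the polygons
\[
P_0=(0,m]\times(0,1],\qquad P_j=\bigcup_{k=1}^r(t_{j,k-1},t_{jk}]\times(h_{j0},h_{jk}],\quad j\in[n],
\]
and the points $\xi_k=(k-\frac12,\frac12)$, $k\in[r]$. They have the following properties.
\begin{enumerate}
\item[(a)] If $a_{jk}=1$, then $(k-1,k]\times(0,1]\subset P_j$. If $a_{jk}=0$, then $\xi_k\notin P_j$.
\item[(b)] No two edges of $P_0,\dots,P_n$ lie on the same line.
\item[(c)] The mass that a finite measure gives to a polygon is the alternating sum of its distribution function over the corners, taken in order along the boundary.
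\end{enumerate}
The lines containing the edges cut the plane into half-open cells. Let $\nu^*=\sum_jc_j\delta_{\xi_{m+j}}$, and obtain $\mu^*$ from $\nu^*$ by adding an atom of mass $L=20(r+1)|\bc|+1$ in each unbounded cell. Then $\mu^*(P_j)=c_j$ for $j\in[n]$, and $\mu^*(P_0)=0$.

Let $1/\kappa$ be the total mass of $\mu^*$. The marginal distribution functions of $\kappa\mu^*$ map our grid to a grid in $(0,1)^2$. Let $C^*$ be the copula that is uniform on its cells and gives them the masses of $\kappa\mu^*$. Let $\bu$ be the image of the corner $(m,1)$ of $P_0$, and let $\cS$ be the image of all other corners of $P_0,\dots,P_n$.

Up to the factor $\kappa$, the cell masses of the copulas in $\cC^{\cS,C^*}$ are those of the measures $\mu\ge0$ that have the same row and column sums as $\mu^*$, and the same distribution function at all corners other than $(m,1)$. Call these measures feasible. By (c), a feasible $\mu$ has $\mu(P_j)=c_j$ for $j\in[n]$, and a corresponding copula has $C(\bu)=C^*(\bu)+\kappa\mu(P_0)$.

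If $\mu$ is feasible, put $z_k=\mu((k-1,k]\times(0,1])$ for $k\in[m]$. Then $A\bz\le\bc$ by (a), and $\mu(P_0)=|\bz|$. This proves one inequality.

Conversely, let $\bz\in\R_+^m$ satisfy $A\bz\le\bc$. Let $z_{m+j}=c_j-(A\bz)_j$ and $\nu=\sum_{k\le r}z_k\delta_{\xi_k}$. By (a), $\nu(P_j)=c_j=\nu^*(P_j)$ for $j\in[n]$. No column of $A$ is zero, so $\nu$ has mass at most $|\bc|$. The distribution function $g$ of $\nu-\nu^*$ therefore satisfies $|g|\le|\bc|$.

We seek numbers $\alpha(x)$ and $\beta(y)$, attached to the vertical and horizontal grid lines, such that
\[
\Delta(x,y):=g(x,y)+\alpha(x)+\beta(y)
\]
vanishes at all corners except $(m,1)$. By (b), each polygon can be treated separately. Walk along its boundary, starting with the value $0$ on one edge and letting each corner determine the value on the next edge. For $j\in[n]$ the equation at the last corner then holds automatically, by (c) and $(\nu-\nu^*)(P_j)=0$. For $P_0$, take $(m,1)$ as the last corner. This gives $|\alpha|,|\beta|\le2(r+1)|\bc|$, hence $|\Delta|\le L/4$ at all grid points.

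Set $\Delta=0$ at the grid points with an infinite coordinate, and add the $\Delta$-volume of each cell to its $\mu^*$-mass. Bounded cells now have their $\nu$-mass. Unbounded cells change by at most $L$, so their masses remain non-negative. The row and column sums are unchanged, and the distribution function changes by $\Delta$ at the grid points. The resulting measure $\mu$ is thus feasible, and $\mu(P_0)=\nu(P_0)=z_1+\dots+z_m$.
\end{proof}

\begin{remark}
Reflection gives the same statement for the minimum. Placing $\cS$ and $\bu$ in the face $\I^2\times\{1\}^{d-2}$ gives both statements in every dimension.
\end{remark}

\section{Applications in model-free finance}\label{sec:fin}

We now translate Theorem~\ref{thm:main} into price bounds. Let $\bX=(X_1,\dots,X_d)$ be the non-negative terminal values of $d$ assets, with known risk-neutral marginals $F_1,\dots,F_d$, and let interest rates be zero. Assume that the digital options with payoff $1_{\{\bX\le\bx\}}$ are quoted for all $\bx$ in a chain $\cK\subset\R_+^d$. The main example is that of digital options on $\max_iX_i$, for any set of strikes.

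Let $\mathcal P$ be the set of laws of $\bX$ that have these marginals and reproduce these quotes. We assume that $\mathcal P\ne\emptyset$, let $C^*$ be a copula of one of its elements, and put $\cS=\bF(\cK)$. The bounds below depend on $C^*$ only through the quotes.

\begin{proposition}\label{prop:price}
Let $f(\bx)=\max_if_i(x_i)$, where each $f_i\colon\R_+\to\R_+$ is increasing and $f_i(X_i)$ is integrable. Let $G_i$ be the distribution function of $f_i(X_i)$ and $\mathbf G(t)=(G_1(t),\dots,G_d(t))$. Then
\[
\big\{\mathbb E_{\mathbb Q}[f(\bX)]\colon\mathbb Q\in\mathcal P\big\}
=\Big[\int_0^\infty\big(1-\uC^{\cS,C^*}(\mathbf G(t))\big)\,\ud t,\ \int_0^\infty\big(1-\lQ^{\cS,C^*}(\mathbf G(t))\big)\,\ud t\Big].
\]
\end{proposition}

\begin{proof}
By Sklar's Theorem, $\mathcal P$ consists of the laws of $(F_1^{-1}(U_1),\dots,F_d^{-1}(U_d))$, where $\bU$ has a distribution function $C\in\cC^{\cS,C^*}$. Since $f_i\circ F_i^{-1}$ is increasing, the events $\{f_i(X_i)\le t\}$ and $\{U_i\le G_i(t)\}$ agree almost surely. Hence the price equals $\int_0^\infty(1-C(\mathbf G(t)))\,\ud t$, and it is finite because $f\le\sum_if_i$. Both $\cS$ and $\cT=\{\mathbf G(t)\colon t\ge0\}$ are chains. The claim follows from Theorem~\ref{thm:main} and convexity.
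\end{proof}

\begin{remark}
The payoffs covered include $\max_i(w_ix_i-K_i)^+$ for arbitrary $w_i,K_i\ge0$, and thus calls on the maximum of any subset of the assets. Puts and digital options follow by parity. Applying Theorem~\ref{thm:main} to the copula of $\one-\bU$ gives in the same way the exact price range of $\min_if_i(X_i)$ when digital options on the minimum are quoted.
\end{remark}

\begin{example}
Let $d=3$ and let the marginals be uniform on $\I$. Suppose that $1_{\{\max_iX_i\le K\}}$ has price $0$ for $K=\frac13$ and price $\frac12$ for $K=\frac12$, as in Example~\ref{ex:two}. Consider the payoff $\max(X_1,X_2)$, for which $\mathbf G(t)=(t,t,1)$. The marginals alone give the price range $[\frac12,\frac34]$, and the improved \FH{} bounds reduce it to $[\frac12,\frac58]$. By \eqref{eq:finite},
\[
\uC^{\cS,C^*}(t,t,1)=\min\big\{t,\ \max(\tfrac16,\,2t-\tfrac12)\big\},
\]
so the exact range is $[\frac{19}{36},\frac58]$.
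\end{example}

\section{Conclusion}

We have determined the best-possible bounds on $d$-copulas whose values are prescribed on a chain, in every dimension. The improved lower \FH{} bound is already optimal in this setting, while the upper one has to be replaced by \eqref{eq:new}. Both are attained along any second chain, which leads to exact price ranges for options on the maximum or the minimum. We have also characterized the compact sets of thresholds for which the improved \FH{} bounds are always best-possible, and found their worst-case error. For general prescriptions the new upper bound remains valid, and the exact problem contains all $0$--$1$ fractional packing problems. The characterization for sets that meet the upper faces of the cube, which carry information on lower-dimensional margins, remains open.

\end{document}
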